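# Spin diffusion in the anisotropic two-dimensional XY model from infinite to low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both spin diffusion constants of the square-lattice spin-1/2 XY model at any temperature $T>0$, to leading order in the ratio of its two couplings. All conserved charges of the chains are kept, and their collision operator is given by an explicit Fredholm determinant. At $T=\infty$ we diagonalize this operator exactly, which yields the diffusion constants and the whole ballistic-to-diffusive crossover in closed form. We obtain the exact leading thermal corrections and the low-temperature laws $D\propto T^{-2}$ with their prefactors. The results correct a recent estimate and reach temperatures inaccessible to high-temperature series. For the isotropic lattice we give only an uncontrolled interpolation. We also show that post-selection can mimic a finite temperature in a recent experiment.

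***Introduction.—*** Diffusion constants are a demanding test of both quantum simulators and many-body theory. Fitzner *et al.* [1] recently measured the spin diffusion constant $D$ of the square-lattice XY model. They computed $D(T)$ with the dynamical high-temperature expansion (Dyn-HTE), which reconstructs the conductivity from a few frequency moments and converges down to $T\simeq 2J/3$ on the isotropic lattice. For anisotropic couplings they added series results and Gaussian estimates at $T=\infty$. Earlier work on this model also relied on moments [2], and a more recent mean-field approach to spin diffusion is formulated at $T=\infty$ [3].

Weakly coupled chains offer a small parameter. The $T=\infty$ XX ladder was studied numerically in Refs. [4,5]. Reference [5] evaluated the golden-rule decay rate of the current and remarked that it could be found analytically. A single rate, however, only bounds the conductivity from below. The true weak-coupling limit requires all conserved charges [6].

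In this work we solve that problem. With coupling $J$ along the chains and $J_\perp\ll J$ between them, the diffusion constants for $T\gg J$ are

$$
\begin{aligned}
D_\parallel&=\frac{J^3}{\sqrt{2\pi}\,J_\perp^2}\Big[1+0.2714\,\frac{J^2}{T^2}+O\big(J^4/T^4\big)\Big],\\
D_\perp&=\sqrt{\frac{\pi}{8}}\,\frac{J_\perp^2}{J}\Big[1+0.2060\,\frac{J^2}{T^2}+O\big(J^4/T^4\big)\Big].
\end{aligned}\tag{1}
$$

For $T\ll J$ they are

$$
D_\parallel\simeq 2.485\,\frac{J^5}{J_\perp^2T^2},\qquad D_\perp\simeq0.2975\,\frac{JJ_\perp^2}{T^2}.\tag{2}
$$

Equations (4)–(7) below cover all temperatures in between. No line shape is assumed and no series is resummed. We do rely on standard weak-coupling transport theory and, for Eq. (2), on Luttinger-liquid asymptotics. Like the Dyn-HTE results, these are therefore not mathematical theorems about the dc limit.

***XY model and spin diffusion.—*** With $b=S^x-iS^y$ and $\hbar=k_B=1$, the Hamiltonian of Ref. [1] is $H=H_0+V$, where

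$$
H_0=\frac J2\sum_{\mathbf r}b^\dagger_{\mathbf r}b_{\mathbf r+\hat{\mathbf x}}+\text{h.c.},\qquad
V=\frac{J_\perp}2\sum_{\mathbf r}b^\dagger_{\mathbf r}b_{\mathbf r+\hat{\mathbf y}}+\text{h.c.}\tag{3}
$$

We work at zero magnetization. The constant $D$ of Ref. [1] is $D_\parallel$ for $J_y\ll J_x$. After exchanging the axes, it is $D_\perp$ for $J_y\gg J_x$.

Each chain consists of Jordan–Wigner fermions with energy $\varepsilon=J\cos k$, velocity $v=-J\sin k$ and thermal occupation $n=1/(1+e^{\beta\varepsilon})$. Every function $\varphi(k)$ defines a charge $Q[\varphi]=\sum\varphi(k)\hat n_k$ of $H_0$, summed over chains. The current along the chains is $Q[v]$. The covariance of two charges per site is

$$
(\varphi,\varphi')=\int\frac{dk}{2\pi}\,n(1-n)\,\varphi\varphi' ,
$$

and the spin susceptibility is $\chi=\beta\,(1,1)$.

For $N$ sites, let $\Phi[f]=N^{-1}\langle e^{iQ[f]}Ve^{-iQ[f]}V\rangle_0$. The golden-rule collision operator is the quadratic form

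$$
M[\varphi]=\frac1{2N}\int_{-\infty}^\infty\! dt\,\langle\dot Q(t)\dot Q\rangle_0=-\frac12\,\partial_s^2\!\int_{-\infty}^\infty\! dt\,\Phi[t\varepsilon+s\varphi]\Big|_{s=0},\tag{4}
$$

with $\dot Q=i[V,Q[\varphi]]$. To leading order in $J_\perp$,

$$
D_\parallel=\sup_\varphi\frac{(v,\varphi)^2}{(1,1)\,M[\varphi]},\qquad
D_\perp=\frac1{2\,(1,1)}\int_{-\infty}^\infty\! dt\,\Phi[t\varepsilon].\tag{5}
$$

The first formula is the memory-matrix result of Jung and Rosch, Eqs. (16) and (17) of Ref. [6]. It assumes that the conserved charges are the only source of singular low-frequency response. The second is the Kubo formula, because the transverse current has the same zeroth-order autocorrelation as $V$. In both, $J_\perp\to0$ is taken at fixed $T$.

The current is odd under reflection, $Q[\varphi]\to Q[\varphi(-k)]$, and under spin flip, $Q[\varphi]\to\text{const}-Q[\varphi(\pi-k)]$. The supremum can therefore be restricted to the span of $\sin mk$ with odd $m$. For $f=t\varepsilon+s\varphi$ in this sector, the same two symmetries turn $\langle b_xb_0^\dagger\rangle$ into $\langle b^\dagger_{-x}b_0\rangle$. Hence $\Phi$ factorizes into single-chain correlators,

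$$
\Phi[f]=\frac{J_\perp^2}2\sum_xg_xg_{-x},\qquad
g_x[f]=\frac1Z\,\mathrm{tr}\big[e^{-\beta H_0/2}e^{iQ[f]}b_x^\dagger e^{-iQ[f]}e^{-\beta H_0/2}b_0\big].\tag{6}
$$

Here and below we split the thermal weight symmetrically. This shifts $t$ by $-i\beta/2$ and leaves the time integrals unchanged.

***Theoretical approach via a determinant formula.—*** We regard a function $a(k)=\sum_ma_mz^m$, with $z=e^{-ik}$, as an operator on $\ell^2(\mathbb Z)$, where $z$ shifts by one site to the right. Let $P_+$, $P_0$ and $P_-$ project on positive sites, the origin and negative sites. Define

$$
\theta=\tanh\frac{\beta\varepsilon}2,\qquad\lambda=\ln\Big(2\cosh\frac{\beta\varepsilon}2\Big)-if,\qquad\psi=e^{\lambda_+-\lambda_-},
$$

where $\lambda_\pm$ collects the positive or negative powers of $z$ in $\lambda$. In the Appendix we show that, for every $T$ and every smooth $f$,

$$
\begin{aligned}
g_x[f]&=\exp\Big(-\lambda_0+\sum_{m\ge1}m\lambda_m\lambda_{-m}\Big)\,\Delta_x,\qquad\Delta_x=\det(z^xB_x),\\
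B_x&=P_0+P_+z^{-x}P_++P_-z^{-x}P_-+P_+z^{-x}\theta\psi P_-+P_-z^{-x}\theta\psi^{-1}P_+ .
\end{aligned}\tag{7}
$$

Determinant representations of the ordinary time evolution, $f=t\varepsilon$, are well known [7,8]. The form (7) follows the Wiener–Hopf treatment of Toeplitz determinants [9]. It allows evolution with an arbitrary charge, as Eq. (4) requires.

***Infinite temperature.—*** At $\beta=0$ we have $\theta=0$. Then $B_0=1$, while $B_x$ has a kernel for $x\ne0$. For real $f$ this gives

$$
g_x[f]=\tfrac12\,\delta_{x0}\exp\Big(if_0-\sum_{m\ge1}m|f_m|^2\Big),\tag{8}
$$

which extends the Gaussian autocorrelation of Ref. [10] to all charges. At this temperature $\Phi=\tfrac12J_\perp^2|g_0|^2$ for every real $f$. The time integral in Eq. (4) is Gaussian and yields

$$
M[\varphi]=\frac\gamma2\Big[\sum_{m\ge1}m|\varphi_m|^2-(\mathrm{Re}\,\varphi_1)^2\Big],\qquad\gamma=\sqrt{\frac\pi2}\,\frac{J_\perp^2}J.\tag{9}
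$$

Since $(\varphi,\varphi)=\frac14\varphi_0^2+\frac12\sum_{m\ge1}|\varphi_m|^2$, the collision operator is diagonal. The charges $\sin mk$ and $\cos mk$ decay at the rate $m\gamma$, except for the conserved energy $\cos k$. A related operator, nonlocal in $k$, governs atom loss from hard-core bosons [11].

The current is an eigenmode, so $D_\parallel=J^2/2\gamma$. The second formula in Eq. (5) gives $D_\perp=\gamma/2$. These are the prefactors in Eq. (1). The energy current $\varepsilon v\propto\sin2k$ decays at the rate $2\gamma$, so the energy diffusion constant along the chains is $D_\parallel/4$.

Knowing all rates also solves the crossover from ballistic to diffusive motion. Take a wave vector $q\ll1$ along the chains and a frequency $\omega\ll J$. The one-sided Fourier transform of the normalized $S^z_q$ autocorrelation is (see Appendix)

$$
\mathcal R(q,\omega)=\Big[-i\omega+qJ\,\frac{I_{\nu+1}(qJ/\gamma)}{I_\nu(qJ/\gamma)}\Big]^{-1},\qquad\nu=-\frac{i\omega}\gamma,\tag{10}
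$$

where $I_\nu$ is a modified Bessel function. The ratios $qJ/\gamma$ and $\omega/\gamma$ are arbitrary.

We now compare with Ref. [1], which estimated the two prefactors as $0.63$ and $0.35$. The first is exact. The second should be $1/\sqrt{2\pi}=0.399$, and the difference can be traced to one moment.

Let $\mu_{2r}$ be the normalized frequency moments of the conductivity along $x$ at $T=\infty$. They are polynomials in $J_x^2$ and $J_y^2$, homogeneous of degree $r$. By Eq. (8), the normalized autocorrelation of the current is $e^{-J_y^2t^2/2}$ for $J_x\to0$. That of its time derivative is $J_y^2e^{-J_x^2t^2/2}$ at order $J_y^2$. These limits fix the two extreme coefficients of every $\mu_{2r}$. In particular, for arbitrary anisotropy,

$$
\mu_2=J_y^2,\qquad\mu_4=J_x^2J_y^2+3J_y^4.\tag{11}
$$

Equation (20) of Ref. [1] has $\frac34J_x^2J_y^2$ in place of the first term of $\mu_4$.

The ladder provides an independent check. Each leg has one neighbor instead of two, so we predict the rate $\gamma/2=0.627\,J_\perp^2/J$. Reference [5] found $0.63$ numerically, whereas the factor $\frac34$ would give $0.72$.

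***High temperature.—*** Rotating the spins on every second column by $\pi$ about the $z$ axis reverses $H_0$, preserves $V$, and sends $k\to k+\pi$. On the odd harmonics, $M$ and the covariance are therefore even in $\beta$. The optimal function in Eq. (5) is $v+O(\beta^2)$. Because Eq. (5) is variational, the choice $\varphi=v$ is then exact up to $O(\beta^4)$.

Expanding Eq. (7), we find in the Appendix that the coefficients of $J^2/T^2$ in Eq. (1) are

$$
c_\parallel=\frac18\sum_{l\ge1}d_l\,\frac{p_l+3q_l}{2l-1}=0.27143,\qquad
c_\perp=\frac18+\frac18\sum_{l\ge1}d_l\,(p_l-q_l)=0.20603,\tag{12}
$$

where

$$
d_l=\frac{[(2l-1)!!]^2}{2^l\,(l!)^3},\qquad
p_l=\frac{l(5l^2+3l+1)}{(2l-1)(l+1)(l+2)},\qquad
q_l=\frac{l(5l^2-2l-1)}{(2l-1)(l+1)^2}.
$$

Both series converge factorially. Their terms begin $1.5,\ 0.45313,\ 0.15430,\ 0.04728$ and $0.5,\ 0.10938,\ 0.02930,\ 0.00741$, respectively.

***Low temperature.—*** For $T\ll J$ the chains are Luttinger liquids, and the slow mode is no longer $Q[v]$. Let $\varphi_*$ equal $\mathrm{sgn}\,v$, smoothed near $k=0$ and $k=\pi$. Up to exponentially small terms, $Q[\varphi_*]$ is the difference $N_R-N_L$ between right and left movers. Momentum conservation allows it to change only by multiples of four, through umklapp scattering. Such almost conserved charges are known to control transport in one dimension [12].

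The amplitude of this process follows from the ground-state asymptotics [13]

$$
\langle b_x^\dagger b_0\rangle\simeq(-1)^x\,C\,x^{-1/2}\Big[1-\frac{(-1)^x}{8x^2}\Big],\qquad C=2^{-1/3}e^{6\zeta'(-1)}=0.29418 .
$$

The leading term comes from a field with conformal weights $(\frac18,\frac18)$ that conserves $N_R-N_L$. The correction is shared equally by two mirror-image fields with weights $(\frac98,\frac18)$ and $(\frac18,\frac98)$, which change $N_R-N_L$ by $\pm2$. The conformal map to finite temperature gives

$$
g_x[t\varepsilon+s\varphi_*]\simeq\frac{(-1)^xC}{(\zeta_+\zeta_-)^{1/4}}\Big[1-\frac{(-1)^x}{16}\Big(\frac{e^{2is}}{\zeta_+^2}+\frac{e^{-2is}}{\zeta_-^2}\Big)\Big],\tag{13}
$$

with $\zeta_\pm=\mp i(J/\pi T)\cosh[\pi T(x/J\pm t)]$. The correlator $g_{-x}$ is the same expression with $s\to-s$.

In Eq. (6), terms proportional to $(-1)^x$ sum to exponentially small values. The only remaining $s$-dependent term of $g_xg_{-x}$ is $C^2\cos(4s)\,(\zeta_+\zeta_-)^{-5/2}/128$. In light-cone coordinates,

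$$
\int dx\,dt\,(\zeta_+\zeta_-)^{-a}=\frac1{2J}\Big(\frac{\pi T}J\Big)^{2a-2}\mathrm B\big(\tfrac a2,\tfrac12\big)^2 ,
$$

where $\mathrm B$ is the beta function. We need $\mathrm B(\frac14,\frac12)=3\,\mathrm B(\frac54,\frac12)=2\varpi$, with $\varpi=2.62206$ the lemniscate constant. Setting $\kappa=C^2\varpi^2=0.59498$, we obtain

$$
M[\varphi_*]\simeq\frac{\pi^3\kappa J_\perp^2T^3}{144J^4},\qquad\int dt\,\Phi[t\varepsilon]\simeq\frac{\kappa J_\perp^2}{\pi T}.\tag{14}
$$

It remains to see that $\varphi_*$ is optimal as $T\to0$. A general trial function in the current sector is $\varphi_*\,h(\beta\varepsilon)$ with $h$ even. Processes without umklapp contribute to $M$ at order $J_\perp^2/T$, unless they conserve this charge.

The matrix elements of $b$ between chain eigenstates are nonvanishing Cauchy determinants. Any such process can therefore be accompanied by two further particle–hole pairs on one branch, with zero total energy and momentum. Conservation then requires $h(a)+h(b)=h(c)+h(d)$ whenever $a+b=c+d$. So $h$ is affine, and being even it is constant. Every other mode relaxes faster by a factor of order $(J/T)^4$ and drops out of the leading term.

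Inserting $(v,\varphi_*)\simeq T/\pi$ and $(1,1)\simeq T/\pi J$ into Eq. (5) gives

$$
D_\parallel\simeq\frac{144}{\pi^4\kappa}\,\frac{J^5}{J_\perp^2T^2},\qquad D_\perp\simeq\frac\kappa2\,\frac{JJ_\perp^2}{T^2},\tag{15}
$$

which is Eq. (2). At a given $J_\perp$, weak coupling requires the fast rate $JJ_\perp^2/T^2$ to be small compared with $T$. This means $T\gg J^{1/3}J_\perp^{2/3}$, which is also the scale of the superfluid transition.

***Isotropic lattice and experiment.—*** At $J_x=J_y$ there is no small parameter, and the following interpolation is heuristic. At $T=\infty$, $D=J_x^2/(2\int_0^\infty K\,dt)$, where $K$ is the memory function of the current along $x$. We know $K$ in two limits. It equals $J_y^2e^{-J_x^2t^2/2}$ for $J_y\to0$. For $J_x\to0$ it is the memory function $K_G$ of the Gaussian $e^{-J_y^2t^2/2}$.

The product $K=e^{-J_x^2t^2/2}K_G$ reproduces both limits and both moments (11). The cosine transform of $K_G$ at $\omega=\sqrt2J_yu$ is $\sqrt{2/\pi}\,J_ye^{u^2}/(1+\mathrm{erfi}^2u)$. Adding the two thermal corrections (12), we arrive at

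$$
D\approx\frac{\pi J_x^3}{2\sqrt2J_y^2}\Big[\int_{-\infty}^\infty\! du\,\frac{e^{(1-J_y^2/J_x^2)u^2}}{1+\mathrm{erfi}^2u}\Big]^{-1}\Big[1+\frac{c_\parallel J_x^2+c_\perp J_y^2}{T^2}\Big].\tag{16}
$$

For $J_x=J_y=J$ the integral is $1.54$, so $D\approx0.72\,J\,[1+0.48\,(J/T)^2]$. Without any fitted parameter, this matches the Dyn-HTE value $0.72J$ at $T=\infty$. At the reported $J/T=0.47$ it gives $0.80J$, compared with the measured $0.82(3)J$ [1].

That temperature deserves a caveat. It was inferred from the nearest-neighbor density correlator, which in equilibrium is $-J^2/64T^2$ to leading order. The images were post-selected to densities in $[0.475,0.525]$ on the same $100$ sites used for the correlator.

Consider a uniform half-filled state at $T=\infty$. Post-selection restricts the binomially distributed atom number to $48,\dots,52$, with variance $1.94$. By permutation symmetry, the variance equals $25+9900\,C_2$, where $C_2$ is the covariance of any two sites. Hence

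$$
C_2=-2.3\times10^{-3}.\tag{17}
$$

This alone mimics $J/T\approx0.39$, inside the quoted range $0.47^{+0.07}_{-0.09}$. Reference [1] mentions no correction for it. If none was made, the estimate falls to $J/T\approx0.27$ and lies about one standard error from $T=\infty$. We have not reanalyzed the raw data.

***Conclusion and outlook.—*** To leading order in the coupling ratio, the spin diffusion tensor of the two-dimensional XY model is given at every temperature by Eqs. (4)–(7), and explicitly by Eqs. (1) and (2) at the two ends. These results replace estimates by controlled values, extend the theory far below the range of series expansions, and provide benchmarks for Dyn-HTE. Equation (10) is suited to optical lattices, where the mean free path $J/\gamma$ can be comparable to the box size.

We have not obtained a controlled result at the isotropic point, where Dyn-HTE remains the method of choice. Evaluating Eq. (7) numerically for $T\sim J$ and computing the next order in $J_\perp/J$ are natural next steps.

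## Appendix

***Derivation of the determinant formula.—*** Let $\Gamma(X)$ be the second quantization of a one-body operator $X$, and let $e_0$ be the orbital at the origin. We use three standard identities:

$$
\Gamma(X)\Gamma(X')=\Gamma(XX'),\qquad\langle\Gamma(X)\rangle=\det(1-n+nX),
$$

$$
\Gamma(X+\eta|a\rangle\langle e_0|)=\Gamma(X)+\eta\,c^\dagger(a)\Gamma(X)c_0 .
$$

With $R=P_+-P_-$, the Jordan–Wigner transformation reads $b_0=\Gamma(R)c_0$ and $b_x^\dagger=c_x^\dagger\Gamma(z^xRz^{-x})$. The two strings cancel far from the origin. For smooth $f$, the determinants below are therefore of the form $\det(1+\text{trace class})$ on the infinite chain.

Set $w=z^{-x}e^{-if-\beta\varepsilon/2}$ and $p=w/n=z^{-x}e^\lambda$. Then

$$
g_x=\big\langle c^\dagger(w^{-1}e_0)\,\Gamma(w^{-1}RwR)\,c_0\big\rangle=\partial_\eta\det\big\{p^{-1}\big[(1-n)p+R\,np\,R+\eta P_0\big]\big\}.
$$

The derivative replaces row and column $0$ of the square bracket by $P_0$. On the remaining sites, the diagonal blocks are those of $p$ and the off-diagonal blocks are those of $(1-2n)p=\theta p$. Therefore

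$$
g_x=\det\big\{p^{-1}\big[P_0+P_+pP_++P_-pP_-+P_+\theta pP_-+P_-\theta pP_+\big]\big\}.\tag{18}
$$

The constant $\lambda_0$ cancels everywhere except at the origin and gives the factor $e^{-\lambda_0}$. We may thus set $\lambda_0=0$ and define

$$
Y_L=P_+\lambda_-P_++P_-\lambda_+P_-,\qquad Y_R=P_+\lambda_+P_++P_-\lambda_-P_- .
$$

Because $\lambda_\pm$ are triangular,

$$
e^{-Y_L}=P_+e^{-\lambda_-}+P_0+P_-e^{-\lambda_+},\qquad e^{-Y_R}=e^{-\lambda_+}P_++P_0+e^{-\lambda_-}P_- .
$$

Multiplying out shows that the square bracket in Eq. (18) equals $e^{Y_L}B_xe^{Y_R}$. With $Y_L'=z^xY_Lz^{-x}$, it follows that

$$
g_x=\Delta_x\det\big(e^{-\lambda}e^{Y_L'}e^{Y_R}\big).
$$

We now use $\det(e^Ae^{A'}e^{-A-A'})=\exp\frac12\mathrm{tr}[A,A']$, valid when $[A,A']$ is trace class [14]. The operator $Y_L'+Y_R-\lambda$ is trace class with zero diagonal, and $Y_L'-Y_L$ is trace class. The last determinant is thus $\exp\frac12\mathrm{tr}[Y_L,Y_R]$.

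Finally, $\mathrm{tr}[P_+z^{-m}P_+,P_+z^{m'}P_+]=m\,\delta_{mm'}$ for $m,m'\ge1$, and the negative half-line contributes equally. Hence $\frac12\mathrm{tr}[Y_L,Y_R]=\sum_{m\ge1}m\lambda_m\lambda_{-m}$, which proves Eq. (7).

***High-temperature expansion.—*** Expansions of the ordinary correlator in $\beta$ appear in Refs. [8,15]. Here we also need the dependence on $s$. For $f=t\varepsilon+sv$, write $J(t-is)=\rho e^{i\alpha}$ and $\xi=-ie^{i\alpha}$. To the required order,

$$
\lambda_0=\ln2+\frac{\beta^2J^2}{16},\qquad\sum_{m\ge1}m\lambda_m\lambda_{-m}=-\frac{\rho^2}4,
$$

$$
\theta=\frac{\beta J}4(z+z^{-1}),\qquad(\psi^{\pm1})_m=(\pm\xi)^mI_m(\rho).
$$

Define

$$
a_m=(\theta\psi)_m(\theta\psi^{-1})_{-m}=\frac{\beta^2J^2}{16}(-1)^{m+1}\big[I_{m-1}^2+I_{m+1}^2-2I_{m-1}I_{m+1}\cos2\alpha\big].
$$

For $x=0$,

$$
\Delta_0=\det(1-P_+\theta\psi P_-\theta\psi^{-1}P_+)\simeq1-\sum_{m\ge1}(m-1)a_m ,
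$$

because $m-1$ pairs of a positive and a negative site are a distance $m$ apart.

For $x\ne0$, $B_x$ has an $|x|$-dimensional kernel at $\theta=0$, so $\Delta_x=O(\beta^{|x|})$. For $x=-1$ the kernel is spanned by $e_{-1}$ and the cokernel by $e_1$. The matrix element between them gives $\Delta_{-1}\simeq-(\theta\psi)_1$. Likewise $\Delta_1\simeq-(\theta\psi^{-1})_{-1}$, so $\Delta_1\Delta_{-1}\simeq a_1$.

With $\Lambda=\rho^2(I_0^2-I_1^2)-\rho I_0I_1$, the required sums over $m\ge1$ are

$$
\sum(-1)^mI_m^2=\frac{1-I_0^2}2,\qquad\sum(-1)^mI_{m-1}I_{m+1}=-\frac{I_1^2}2,
$$

$$
\sum m(-1)^mI_m^2=-\frac\Lambda2,\qquad\sum m(-1)^mI_{m-1}I_{m+1}=-\frac{\Lambda+I_1^2}6 .
$$

The first two are Neumann's addition theorem. The third follows by differentiating in $\rho$, after which the sum telescopes. The fourth follows from the third and $\partial_\rho[\rho^2(I_m^2-I_{m-1}I_{m+1})]=2\rho I_m^2$. Equation (6) becomes

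$$
\Phi=\frac{J_\perp^2}8e^{-\rho^2/2}\Big[1+\frac{\beta^2J^2}8W+O(\beta^4)\Big],\tag{19}
$$

$$
\begin{aligned}
W&=\Lambda+I_1^2+I_2^2-\Big(2I_0I_2+\frac{2I_1^2-\Lambda}3\Big)\cos2\alpha\\
&=\sum_{l\ge1}\frac{(2l)!}{(l!)^4}\Big(\frac\rho2\Big)^{2l}(p_l-q_l\cos2\alpha).
\end{aligned}
$$

The last line uses the power series for a product of two Bessel functions.

Let a bar denote the average over $t$ with weight $e^{-J^2t^2/2}$, taken at $s=0$. Using $\cos2\alpha=(t^2-s^2)/(t^2+s^2)$, we find

$$
\overline W=\sum_ld_l(p_l-q_l),\qquad
J^{-2}\,\overline{\partial_s^2W}=\sum_ld_l\,\frac{2l(p_l-q_l)+4q_l}{2l-1}.
$$

Relative to their values at $\beta=0$, the quantities in Eq. (5) acquire factors $1+\beta^2J^2y/8$, with $y$ as follows.

| Quantity | $y$ |
|---|---|
| $\int dt\,\Phi[t\varepsilon]$ | $\overline W$ |
| $M[v]$ | $\overline W-J^{-2}\,\overline{\partial_s^2W}$ |
| $(1,1)$ | $-1$ |
| $(v,v)$ | $-\frac12$ |

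Combining these factors gives Eq. (12).

As a check, setting $t=i\beta/2$ in $-\partial_s^2\Phi$ gives the equal-time force correlator $\frac18J^2J_\perp^2(1-\beta^2J^2/8)$. This agrees with a direct evaluation by Wick's theorem.

***Ballistic-to-diffusive crossover.—*** At $T=\infty$ the linearized kinetic equation contains the streaming term $iqv\,\delta n$ and the collision operator (9). Put $k'=k+\pi/2$, so that $v=J\cos k'$, and expand $\delta n=\sum_mu_me^{imk'}$.

A magnetization wave starts from $u_m=\delta_{m0}$. It remains even in $k'$, so the energy mode $\sin k'$ is never excited. After a one-sided Fourier transform in time,

$$
(-i\omega+\gamma|m|)\,u_m+\frac{iqJ}2(u_{m-1}+u_{m+1})=\delta_{m0}.
$$

For $m\ge1$ this is the Bessel recurrence. Its decaying solution is $u_m\propto(-i)^mI_{\nu+m}(qJ/\gamma)$ for $m\ge0$. Inserting it in the $m=0$ equation, with $u_{-1}=u_1$, gives $u_0=\mathcal R$ of Eq. (10).

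For $qJ\ll\gamma$, $\mathcal R^{-1}\to-i\omega+q^2J^2/[2(\gamma-i\omega)]$. For $\gamma\to0$, $\mathcal R$ tends to the free-fermion result $(q^2J^2-\omega^2)^{-1/2}$.

## References

[1] E. Fitzner, B. Lee, J. Hur, M. Kim, B. Schneider, J.-y. Choi, and B. Sbierski, arXiv:2605.20124.

[2] N. H. Lindner and A. Auerbach, Phys. Rev. B **81**, 054512 (2010).

[3] T. Gräßer, M. Ernst, and G. S. Uhrig, arXiv:2612.39142.

[4] R. Steinigeweg, F. Heidrich-Meisner, J. Gemmer, K. Michielsen, and H. De Raedt, Phys. Rev. B **90**, 094417 (2014).

[5] J. Richter, F. Jin, L. Knipschild, H. De Raedt, K. Michielsen, J. Gemmer, and R. Steinigeweg, Phys. Rev. E **101**, 062133 (2020).

[6] P. Jung and A. Rosch, Phys. Rev. B **75**, 245104 (2007), arXiv:0704.0886. See also P. Jung, R. W. Helmes, and A. Rosch, Phys. Rev. Lett. **96**, 067202 (2006).

[7] F. Colomo, A. G. Izergin, V. E. Korepin, and V. Tognetti, Theor. Math. Phys. **94**, 11 (1993).

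[8] F. Göhmann, K. K. Kozlowski, and J. Suzuki, J. Math. Phys. **61**, 013301 (2020).

[9] A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory **37**, 386 (2000); E. L. Basor and H. Widom, *ibid.* **37**, 397 (2000).

[10] U. Brandt and K. Jacoby, Z. Phys. B **25**, 181 (1976); H. W. Capel and J. H. H. Perk, Physica A **87**, 211 (1977).

[11] I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. **9**, 044 (2020); F. Riggio, L. Rosso, D. Karevski, and J. Dubail, arXiv:2307.02298.

[12] T. Giamarchi, Phys. Rev. B **44**, 2905 (1991); A. Rosch and N. Andrei, Phys. Rev. Lett. **85**, 1092 (2000).

[13] B. M. McCoy, Phys. Rev. **173**, 531 (1968).

[14] T. Ehrhardt, Arch. Math. **80**, 302 (2003).

[15] J. H. H. Perk and H. W. Capel, Physica A **100**, 1 (1980).
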